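# A short proof of Totaro's theorems on algebraic cycles and complex cobordism

Claude

*Autonomous unpublished manuscript*

In 1996 Totaro discovered that an algebraic cycle on a smooth complex variety $X$ has a class in the ring $MU^*X\otimes_{MU^*}\mathbf Z$, which refines its cohomology class and depends only on its algebraic equivalence class [**15**]. He used this class to construct two smooth projective varieties over $\mathbf Q$. On the first, of dimension 7, the map $CH^2X/2\to H^4(X,\mathbf Z/2)$ has a kernel. The second, of dimension 15, carries a 2-torsion cycle of codimension 3 which vanishes in Deligne cohomology but not modulo algebraic equivalence. This paper gives short proofs of the existence and multiplicativity of the refined cycle map and of both applications (Theorems 3.1, 4.1, 7.1 and 7.2 of [**15**]), with the same generality, dimensions and field of definition.

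Like Totaro, we use Hironaka's resolution of singularities and Quillen's 1971 theorem on generators of complex cobordism. His construction also needs Wilson's theorem on the theories $BP\langle n\rangle$, the Baum-Fulton-MacPherson orientation classes on singular schemes, and a deformation to the normal cone in bordism. His examples need Landweber's flatness and inverse limit theorems, the cohomology of an extraspecial group as computed by Quillen and Harada-Kono, a theorem of Johnson and Wilson, and a long calculation of Tor groups over $BP^*$. None of this further material is used here.

The cycle map can also be deduced from the theorem of Levine and Morel that Chow groups are the additive quotient of algebraic cobordism [**7**], Theorem 4.5.1. That route requires the construction of algebraic cobordism, its localization sequence and pullbacks, and weak factorization. Torsion in Griffiths groups of fivefolds has since been found by Soulé and Voisin [**14**], Schreieder [**11**] and Alexandrou [**2**]. Their degeneration arguments concern very general members of families, rather than varieties over $\mathbf Q$.

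Here is the plan. The definition of the cycle map and the proof of its naturality are Totaro's. All its other properties come from one formula for the class of a divisor, proved by making the components smooth and applying the formal group law, as Levine and Morel do in algebraic cobordism. For products we blow up the diagonal, where the classical excess intersection formula reduces the question to divisors.

The largest saving is in the examples. We keep Totaro's groups and cycles, but detect the cycles by dividing by the Bott element in mod 2 connective $K$-theory. The nonvanishing then follows by comparing three coefficients of polynomials in the generator of $H^*(\mathbf{RP}^8,\mathbf Z/2)$. The link between cobordism relations and Milnor operations is well known, notably from the work of Yagita; see [**12**] for further examples of Totaro's kind. Two of our steps have close precedents. Yagita detects elements in the kernel of the cycle map on a maximal torus [**16**], and Kameko studies $CH^2BG/p$ for odd $p$ by applying $Q_1$ on an elementary abelian subgroup of rank 3 [**6**].

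**1. Background on complex bordism.** Schemes are separated and of finite type over $\mathbf C$, and varieties are integral. Their spaces of complex points have the homotopy type of finite complexes. Let $I\subset MU^*$ be the ideal of elements of negative degree, so that $MU^*/I=\mathbf Z$. We abbreviate
$$R_*X=MU^{\rm BM}_*X\otimes_{MU_*}\mathbf Z,\qquad R^*X=MU^*X\otimes_{MU^*}\mathbf Z,$$
and likewise for pairs. Here $MU^{\rm BM}_*X$ is the bordism group of proper maps from stably complex manifolds to $X$.

We use the standard formalism of bordism [**1**], [**10**]: proper pushforward, external products, Chern classes, and the cap products
$$MU^j(X,X-S)\otimes MU^{\rm BM}_iX\to MU_{i-j}^{\rm BM}S$$
for Zariski closed $S\subset X$, together with the projection formula. These operations are $MU^*$-linear and so pass to $R$. A smooth variety $V$ of dimension $n$ has a fundamental class $\langle V\rangle\in R_{2n}V$, and cap product with it identifies $R^iV$ with $R_{2n-i}V$. A smooth closed subvariety $E\subset V$ has a Thom class $u_E\in MU^*(V,V-E)$ with $u_E\cap\langle V\rangle=\langle E\rangle$. Under duality, restriction to $E$ is cap product with $u_E$.

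The two substantial results we quote are as follows.

**Theorem 1.1** (Hironaka [**5**]) *For a variety $Z$ and a closed subset $S\neq Z$, there is a proper birational map $\pi:V\to Z$ from a smooth variety such that $\pi^{-1}S$ is a union of smooth divisors.*

**Theorem 1.2** (Quillen [**10**], Theorem 5.1) *Let $M$ be a connected finite complex. A class in $MU^*M$ which vanishes at a point is an $MU^*$-linear combination of classes of positive degree. Hence restriction to a point gives $R^0M=\mathbf Z$, and $R^iM=0$ for $i<0$.*

**2. The cycle map.**

**Theorem 2.1** *For every complex scheme $X$ there is a homomorphism*
$$\mathrm{cl}:Z_i^{\rm alg}X\to R_{2i}X$$
*on the group of $i$-cycles modulo algebraic equivalence which lifts the usual cycle class in $H^{\rm BM}_{2i}(X,\mathbf Z)$. It commutes with proper pushforward, and $\mathrm{cl}[V]=\langle V\rangle$ for smooth varieties $V$.*

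**Proof.** Let $f:V\to W$ be a proper surjective map of smooth varieties. Then $f_*\langle V\rangle$ is dual to a class of degree $\le 0$. Theorem 1.2, applied at a general point of $W$, gives
$$f_*\langle V\rangle=\begin{cases}\deg(f)\,\langle W\rangle&\text{if }\dim V=\dim W,\\0&\text{if }\dim V>\dim W.\end{cases}\tag{1}$$

For each subvariety $Z\subset X$ choose a resolution $\tilde Z\to Z$, and let $\mathrm{cl}[Z]$ be the image of $\langle\tilde Z\rangle$ in $R_*X$. Extending linearly, we get a lift of the usual cycle class. We claim that
$$\mathrm{cl}(g_*[V])=g_*\langle V\rangle\tag{2}$$
for every proper map $g:V\to X$ from a smooth variety. Indeed, put $Z=g(V)$, and let $V'$ resolve the component of $V\times_Z\tilde Z$ which dominates $V$. Applying (1) to the birational map $V'\to V$ and to $V'\to\tilde Z$ shows that both sides of (2) equal the image of $\langle V'\rangle$. The cycles $g_*[V]$ generate all cycles, so (2) shows that cl is independent of the choices and commutes with proper pushforward.

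Next let $D$ be a divisor on a smooth variety $V$, and let $S\subset V$ be a closed subset containing its support. We allow $S=V$. The line bundle $O(D)$, with its trivialization off $S$, is classified by a pointed map from the mapping cone of $V-S\to V$ to $\mathbf{CP}^\infty$. Pulling back the universal first Chern class gives $c_1^S(D)\in R^2(V,V-S)$.

**Lemma 2.2** *We have $\mathrm{cl}[D]=c_1^S(D)\cap\langle V\rangle$ in $R_*S$.*

**Proof.** The first Chern class of the tensor product of the two universal line bundles on $\mathbf{CP}^\infty\times\mathbf{CP}^\infty$ is $x+y+\sum_{i,j\geq1}a_{ij}x^iy^j$, where $a_{ij}\in I$ for degree reasons. This series pulls back to a finite sum on the mapping cone. So $c_1^S(D)$ is additive in $D$.

If $D$ is a smooth prime divisor, the canonical section of $O(D)$ is transverse to the zero section. Then $c_1^S(D)$ is the image of $u_D$, and the lemma holds. By additivity it holds whenever all components of $D$ are smooth.

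In general, Theorem 1.1 gives a resolution $\pi:V'\to V$ such that $\pi^*D$ has smooth components. Push the formula for $\pi^*D$ forward from $\pi^{-1}S$ to $S$. Since $\pi_*[\pi^*D]=[D]$ as cycles and $\pi_*\langle V'\rangle=\langle V\rangle$, the result is the formula for $D$. QED

The cycles algebraically equivalent to zero on $X$ are generated by those of the form $g_*[f^*(a-b)]$. Here $g:V\to X$ is a proper map from a variety, $f:V\to T$ is a nonconstant map to a smooth projective curve, and $a,b\in T$ ([**4**], section 10.3). By resolution and the projection formula we may take $V$ smooth. The bundle $O_T(a-b)$ has degree zero, so it is topologically trivial. Lemma 2.2 with $S=V$ now gives $\mathrm{cl}[f^*(a-b)]=0$, and pushing forward by $g$ completes the proof of Theorem 2.1. QED

**3. Chern classes and products.** By Theorem 2.1, we may regard cl as a map on Chow groups.

**Theorem 3.1** *For a smooth variety $X$, the map $\mathrm{cl}:Z^*_{\rm alg}X\to R^{2*}X$ is a ring homomorphism.*

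We first draw two consequences from Lemma 2.2.

**Lemma 3.2** *Let $X$ be a smooth variety and $z\in CH_*X$.*

(a) *For an algebraic vector bundle $F$ on $X$, $\mathrm{cl}(c_m(F)\cap z)=c_m(F)\cap\mathrm{cl}(z)$.*

(b) *For the inclusion $j:E\to X$ of a smooth prime divisor, $\mathrm{cl}(j^*z)=j^*\mathrm{cl}(z)$.*

**Proof.** We may assume $z=g_*[V]$, where $g:V\to X$ is any resolution of a subvariety $Z$.

(a) For a line bundle, use the projection formula and Lemma 2.2 with $S=V$. In general, take $V$ to resolve the closure of a rational section of the flag bundle of $F|_Z$. Then $g^*F$ has a filtration with line bundles as quotients. In both theories, $c_m(g^*F)$ is the $m$th elementary symmetric function of their first Chern classes, and so the case of line bundles applies.

(b) Let $S=g^{-1}E$, with its map $h:S\to E$. If $S\ne V$, put $D=g^*E$. If $S=V$, let $D$ be any divisor with $O(D)\cong g^*O(E)$. In either case $g^*u_E=c_1^S(D)$, and $j^*z=h_*[D]$ by [**4**], Proposition 2.3(c). Therefore
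$$\mathrm{cl}(j^*z)=h_*(g^*u_E\cap\langle V\rangle)=u_E\cap g_*\langle V\rangle=j^*\mathrm{cl}(z).$$
QED

**Proof of Theorem 3.1.** The map cl preserves the unit. It preserves external products because a product of resolutions is a resolution. In both theories the internal product is the restriction of the external product to the diagonal. So it is enough to show that cl commutes with restriction along a closed embedding $i:X\to Y$ of smooth varieties, of codimension $d\geq1$.

Let $\sigma:Y'\to Y$ be the blow-up along $X$, with exceptional divisor $j:E\to Y'$ and projection $p:E\to X$. Let $N$ and $N'$ be the normal bundles of $X$ and $E$. The derivative of $\sigma$ embeds $N'$ in $p^*N$, with quotient $F$ of rank $d-1$. The excess intersection formula says that
$$i^*\sigma_*w=p_*\bigl(c_{d-1}(F)\cap j^*w\bigr).\tag{3}$$
For $w\in CH_*Y'$ this is [**4**], Theorems 6.2(a) and 6.3.

Formula (3) also holds in bordism (compare [**10**], Proposition 3.3). To see this, use tubular neighborhoods to regard $\sigma$ as a map of pairs $(N',N'-E)\to(N,N-X)$. The maps $\xi\mapsto t^{-1}\sigma(t\xi)$ deform it, as $t\to0$, to its normal derivative. Topologically $p^*N=N'\oplus F$, so multiplicativity of Thom classes gives $\sigma^*u_X=c_{d-1}(F)\,u_E$. The projection formula then gives (3).

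By Theorem 2.1 and Lemma 3.2, cl commutes with $\sigma_*$ and with each operation on the right of (3). Hence $\mathrm{cl}(i^*z)=i^*\mathrm{cl}(z)$ for $z$ in the image of $\sigma_*$. That image is all of $CH_*Y$, since $\sigma$ has a rational section over every subvariety of $Y$. QED

**4. Two nonzero classes in $MU^*X\otimes_{MU^*}\mathbf Z/2$.** Let $B$ be the standard representation of $SO(4)$ on $\mathbf C^4$, and let $A\subset\Lambda^2B$ be the 3-dimensional representation on self-dual forms. Following Totaro, put
$$C=c_2A-c_2B\in MU^4BSO(4).$$
Let $G\subset SO(4)$ be generated by the group $G_0\cong(\mathbf Z/2)^3$ of diagonal matrices and the permutation matrices $(12)(34)$ and $(13)(24)$. This is the extraspecial group of order 32 used in [**15**]. Let $M$ be the 7-skeleton of a model of $BG$ with finitely many cells in each dimension. Finally, let $c\in MU^2B\mathbf Z/2$ be the first Chern class of the sign representation, where $B\mathbf Z/2=\mathbf{RP}^\infty$. We use the same letter for a class and its pullbacks.

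**Theorem 4.1** *The class $C$ maps to zero in $H^4(BSO(4),\mathbf Z/2)$. However, $C\neq0$ in $R^4M/2$, and $Cc\ne0$ in $R^6(M\times\mathbf{RP}^8)/2$.*

In this section $H^*$ denotes mod 2 cohomology, and $\bar y$ is the mod 2 cohomology class of a cobordism class $y$. The Milnor operations $Q_0=Sq^1$, $Q_1=Sq^3+Sq^2Sq^1$ and $Q_2$ are derivations of degrees 1, 3 and 7. They send a class $x$ of degree 1 to $x^2$, $x^4$ and $x^8$ respectively [**8**]. They kill every class $\bar y$, because the spectrum $MU$ has no cohomology in odd degrees.

Let $ku$ be connective complex $K$-theory, with $ku^*=\mathbf Z[v]$ and $v$ in degree $-2$. The usual orientation $MU\to ku$ sends $\nu=[\mathbf{CP}^1]$ to $v$ and has formal group law $x+y-vxy$ [**1**]. Let $k$ be the $ku$-module spectrum $ku/2$, and let $\theta:MU\to k$ be the induced map. For any CW complex $S$ there is an exact sequence
$$H^{n-1}S\xrightarrow{\ \partial\ }k^{n+2}S\xrightarrow{\ v\ }k^nS\xrightarrow{\ \rho\ }H^nS,$$
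with $\rho\theta(y)=\bar y$. It is standard that $\rho\partial=Q_1$. (On integral classes $\rho\partial$ is $Sq^3$, the reduction of the first Postnikov invariant of $ku$. So it is either $Sq^3$ or $Q_1$, and of these only $Q_1$ has square zero.)

For $u\in MU^nS$ define
$$\Phi(u)=\{\rho(\tau):\ \tau\in k^{n+2}S,\ v\tau=\theta(u)\}\subset H^{n+2}S.$$
This set is nonempty exactly when $\bar u=0$, and it is then a coset of $Q_1H^{n-1}S$. From the definition, $f^*\Phi(u)\subset\Phi(f^*u)$ for any map $f$, and $\Phi(u)\,\bar y\subset\Phi(uy)$ for any cobordism class $y$.

**Lemma 4.2** *If $S$ is a finite complex and $u\in MU^nS$ vanishes in $R^nS/2$, then $\Phi(u)$ contains $\bar y$ for some $y\in MU^{n+2}S$.*

**Proof.** Write $u=2u_0+\sum\lambda_iu_i$ with homogeneous $\lambda_i\in I$. The image of $\lambda_i$ in $ku^*$ is $m_iv^{d_i}$, with $m_i\in\mathbf Z$ and $d_i\ge1$. So $\theta(u)=v\,\theta(y)$ for $y=\sum m_i\nu^{d_i-1}u_i$. QED

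Recall that $H^*BSO(4)=\mathbf F_2[w_2,w_3,w_4]$, with $Q_0w_2=w_3$ and $Q_0w_3=Q_0w_4=0$ [**9**].

**Lemma 4.3** *On $BSO(4)$ we have $\bar C=0$ and $w_2w_4\in\Phi(C)$.*

**Proof.** On the torus $T=SO(2)\times SO(2)$, with its basic characters $L_1$ and $L_2$, we have
$$B=L_1+L_1^{-1}+L_2+L_2^{-1},\qquad A=1+L_1L_2+(L_1L_2)^{-1}.$$
Put $a=c_1L_1$ and $b=c_1L_2$, and compute in $ku^*BT$ modulo $(2,v^2)$. If $c_1L=\ell$, the group law gives $c_1L^{-1}\equiv\ell+v\ell^2$. So $L+L^{-1}$ has $c_1\equiv v\ell^2$ and $c_2\equiv\ell^2+v\ell^3$. Taking $\ell=a$, $b$ and $a+b-vab$, we find
$$c_2B\equiv a^2+b^2+v(a^3+b^3),\qquad c_2A\equiv a^2+b^2+v(a+b)^3.$$
Thus $C\equiv v\,ab(a+b)$.

Restriction to $H^*BT$ sends $w_2,w_3,w_4$ to $\bar a+\bar b,\ 0,\ \bar a\bar b$. As $H^3BT=0$, the computation says that $\bar C=0$ and $\Phi(C)=\{w_2w_4\}$ on $BT$. The kernel of restriction is the ideal $(w_3)$. It is zero in degree 4, so $\bar C=0$ on $BSO(4)$. In degree 6 it is spanned by $w_3^2=Q_1w_3$, so $w_2w_4\in\Phi(C)$ on $BSO(4)$. QED

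**Lemma 4.4** *For every $z\in H^3M$, we have $Q_0(w_2w_4+Q_1z)\neq0$ in $H^7M$.*

**Proof.** The map $H^*BG\to H^*M$ is bijective in degree 3 and injective in degree 7, so we may work on $BG$. Restrict to the normal subgroup $G_0$. Its cohomology is $\mathbf F_2[r,s,t]$, where the four diagonal characters are $t$, $t+r$, $t+s$ and $t+r+s$. The two generating permutations fix $r$ and $s$, and they send $t$ to $t+r$ and $t+s$.

A class in $H^3BG$ restricts to an invariant polynomial $f(t)\in\mathbf F_2[r,s][t]$ of degree at most 3 in $t$. Then $f(t)-f(0)$ has the four roots $0,r,s,r+s$, and so $f\in\mathbf F_2[r,s]$. Applied to $z$, this shows that $Q_0Q_1z$ restricts into $\mathbf F_2[r,s]$. Applied to $w_3$, it shows that $w_3$ restricts to its value at $t=0$, which is $rs(r+s)$. Hence $Q_0(w_2w_4)=w_3w_4$ restricts to
$$rs(r+s)\cdot t(t+r)(t+s)(t+r+s),$$
which does not lie in $\mathbf F_2[r,s]$. QED

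**Proof of Theorem 4.1.** We have seen that $\bar C=0$. By Lemmas 4.3 and 4.4, no element of $\Phi(C)$ on $M$ is killed by $Q_0$. So $C\ne0$ in $R^4M/2$, by Lemma 4.2.

Now suppose that $Cc=0$ in $R^6(M\times\mathbf{RP}^8)/2$. We have $H^*(M\times\mathbf{RP}^8)=H^*M[x]/(x^9)$ and $\bar c=x^2$, so $\Phi(Cc)$ contains $w_2w_4x^2$. By Lemma 4.2 there are a cobordism class $y$ of degree 8 and a cohomology class $z$ of degree 5 with
$$\bar y=w_2w_4\,x^2+Q_1z.\tag{4}$$
Write $\bar y=\sum y_ix^i$ and $z=\sum z_ix^i$, with $y_i\in H^{8-i}M$ and $z_i\in H^{5-i}M$. For $h\in H^*M$ we have
$$Q_j(hx^i)=(Q_jh)\,x^i+i\,h\,x^{i+2^{j+1}-1}.$$
Take the coefficient of $x^8$ in $Q_2\bar y=0$, noting that $Q_2y_8=0$ because $y_8$ has degree 0. Then take the coefficients of $x^2$ in $Q_0\bar y=0$ and in (4). The three results are
$$y_1=0,\qquad Q_0y_2+y_1=0,\qquad y_2=w_2w_4+Q_1z_2.$$
Together they contradict Lemma 4.4. QED

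**5. Cycles in the kernel of the classical cycle maps.**

**Theorem 5.1** *There are smooth complex projective varieties with the following properties. The varieties and the cycles are defined over $\mathbf Q$.*

(a) *A variety $X$ of dimension 7, with a cycle $\gamma\in CH^2X$ which is nonzero in $CH^2X/2$ and zero in $H^4(X,\mathbf Z/2)$.*

(b) *A variety $X$ of dimension 15, with a cycle $\alpha\in CH^3X$ such that $2\alpha=0$, $\alpha$ vanishes in $H^6(X,\mathbf Z)$ and in the intermediate Jacobian, and $\alpha$ is not algebraically equivalent to zero.*

**Proof.** For a finite group $\Gamma$ and $n\geq2$, the Godeaux-Serre construction gives a smooth complete intersection $Y\subset\mathbf P^N_{\mathbf Q}$ of dimension $n$ on which $\Gamma$ acts freely, through a linear representation over $\mathbf Q$ ([**13**], section 20). One takes enough copies of the regular representation that the non-free locus in $\mathbf P^N$ has codimension greater than $n$. Then $X=Y/\Gamma$ is a general linear section of $\mathbf P^N/\Gamma$, which can be chosen over $\mathbf Q$.

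As in [**3**], the covering $Y\to X$ and the line bundle on $X$ descended from $O(1)$ define a map $X\to B\Gamma\times\mathbf{CP}^\infty$. On homotopy fibers over $B\Gamma$ this is the inclusion $Y\to\mathbf{CP}^\infty$, which is $n$-connected by the Lefschetz hyperplane theorem. So every map from a complex of dimension at most $n$ to $B\Gamma$ lifts, up to homotopy, to $X$.

(a) Take $\Gamma=G$ and $n=7$. The group $G$ consists of integer matrices, and the Hodge star on $\Lambda^2B$ is rational. So $A$ and $B$ give vector bundles on $X$ defined over $\mathbf Q$. Put $\gamma=c_2A-c_2B\in CH^2X$. By Lemma 3.2(a), $\mathrm{cl}(\gamma)=C$, and so $\gamma$ vanishes in mod 2 cohomology. The inclusion $M\to BG$ lifts to $X$, so Theorem 4.1 shows that $\mathrm{cl}(\gamma)\neq0$ in $R^4X/2$. Hence $\gamma\neq0$ in $CH^2X/2$.

(b) Take $\Gamma=G\times\mathbf Z/2$ and $n=15$. Define $\gamma$ as before, let $L$ be the line bundle given by the sign character of $\mathbf Z/2$, and put $\alpha=c_1(L)\,\gamma$. Since $L^{\otimes2}$ is trivial, $2\alpha=0$. The integral cohomology class of $\gamma$ is divisible by 2 and $2c_1(L)=0$, so $\alpha$ vanishes in $H^6(X,\mathbf Z)$. The intermediate Jacobian is zero, because $H^5(X,\mathbf C)$ injects into $H^5(Y,\mathbf C)$, which vanishes by the Lefschetz theorem.

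Finally, $\mathrm{cl}(\alpha)=Cc$ by Lemma 3.2(a). The complex $M\times\mathbf{RP}^8$ has dimension 15, so its map to $B\Gamma$ lifts to $X$. By Theorem 4.1, $\mathrm{cl}(\alpha)\ne0$, even modulo 2. By Theorem 2.1, $\alpha$ is not algebraically equivalent to zero. QED

**6. Final remarks. Remark 1.** The proof explains the two dimensions. The obstruction for $C$ is $Q_0$ of a class of degree 6, and so lies in degree 7. For $Cc$ that obstruction can be cancelled by the term $y_1x$ in $\bar y$. This term is detected in turn by $Q_2\bar y$, which lies in degree 15.

**Remark 2.** Two auxiliary results of [**15**] are bypassed rather than reproved. One is the injectivity of $R^iM\to H^i(M,\mathbf Z)$ for finite complexes and $i\le4$, which Totaro also applies in a closing remark on strong 2-equivalence. The other is the compatibility of cl with regular embeddings of singular schemes.

**References**

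[**1**] J. F. Adams, *Stable homotopy and generalised homology*, University of Chicago Press (1974).

[**2**] T. Alexandrou, Torsion in Griffiths groups, arXiv:2303.04083.

[**3**] M. F. Atiyah and F. Hirzebruch, Analytic cycles on complex manifolds, *Topology* **1** (1962), 25–45.

[**4**] W. Fulton, *Intersection theory*, Springer (1984).

[**5**] H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II, *Ann. Math.* **79** (1964), 109–326.

[**6**] M. Kameko, On the cycle map of a finite group, arXiv:1410.5178.

[**7**] M. Levine and F. Morel, *Algebraic cobordism*, Springer (2007).

[**8**] J. Milnor, The Steenrod algebra and its dual, *Ann. Math.* **67** (1958), 150–171.

[**9**] J. Milnor and J. Stasheff, *Characteristic classes*, Princeton University Press (1974).

[**10**] D. Quillen, Elementary proofs of some results of cobordism theory using Steenrod operations, *Adv. Math.* **7** (1971), 29–56.

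[**11**] S. Schreieder, Infinite torsion in Griffiths groups, arXiv:2011.15047.

[**12**] B. Schuster and N. Yagita, Transfers of Chern classes in BP-cohomology and Chow rings, *Trans. Amer. Math. Soc.* **353** (2001), 1039–1054.

[**13**] J.-P. Serre, Sur la topologie des variétés algébriques en caractéristique $p$, *Symposium internacional de topología algebraica*, Mexico (1958), 24–53.

[**14**] C. Soulé and C. Voisin, Torsion cohomology classes and algebraic cycles on complex projective manifolds, *Adv. Math.* **198** (2005), 107–127.

[**15**] B. Totaro, Torsion algebraic cycles and complex cobordism, *J. Amer. Math. Soc.* **10** (1997), 467–493.

[**16**] N. Yagita, Note on restriction maps of Chow rings to Weyl group invariants, arXiv:1605.02682.
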